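\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand*\mR{\mathbb{R}}
\newcommand*\mZ{\mathbb{Z}}
\newcommand*\EE{\mathbb{E}}
\newcommand*\mW{\mathcal{W}}
\newcommand*\mF{\mathcal{F}}
\newcommand*\mT{\mathcal{T}}
\newcommand*\mD{\mathcal{D}}
\newcommand*\mE{\mathcal{E}}
\newcommand*\eps{\varepsilon}
\newcommand*\cond[2]{\ensuremath{(\mathbf{#1}_{#2})}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[Full and truncated seminorms on arbitrary domains]{Comparability of full and truncated fractional Sobolev seminorms on arbitrary domains}
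\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35; Secondary 31C25, 46B85}

\begin{document}

\begin{abstract}
For $(1-s)p\geq d-1$ we characterize the domains in $\mR^d$ on which the Gagliardo seminorm of $W^{s,p}$ is comparable to its truncation to Whitney balls. The criterion is a congestion bound for random chains of Whitney cubes. No regularity of the domain is assumed, and the range of parameters is sharp. In the plane the same criterion decides comparability for all parameters, except at one critical exponent.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subsetneq\mR^d$, $d\geq2$, be a domain, bounded or not, and let $\delta(x)=\dist(x,\partial\Omega)$. Fix $\alpha>0$ and $\theta\in(0,1]$. The exponents $p$ and $r$ will always belong to $(\max(1,\alpha),\infty)$. We compare the $p$-th powers of the \textit{full} and the \textit{truncated seminorm},
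\[
\mF_p(f)=\int_\Omega\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^{d+\alpha}}\,dy\,dx,\qquad
\mT_p(f)=\int_\Omega\int_{B(x,\theta\delta(x))}\frac{|f(x)-f(y)|^p}{|x-y|^{d+\alpha}}\,dy\,dx.
\]
The first of them defines $W^{s,p}(\Omega)$ with $s=\alpha/p$. We say that \textit{comparability} holds if
\begin{equation}\tag{$\mathbf C_p$}
\mF_p(f)\leq C\,\mT_p(f)\quad\text{for every measurable } f\colon\Omega\to\mR.
\end{equation}
This property does not depend on $\theta$, see Lemma \ref{lem:disc}. We want to know which domains have it.

Dyda \cite{Dy} proved comparability on Lipschitz domains, and Prats and Saksman \cite{PS} on uniform domains; see also Seeger \cite{Se}. More general kernels on uniform domains were treated by Rutkowski \cite{Ru}, Kassmann and Wagner \cite{KW}, and Harutyunyan \cite{Ha}. For a recent application to Korn inequalities see \cite{ADD}. Rutkowski also showed that uniformity is not necessary: on the strip $\mR\times(0,1)$ condition \cond C2 holds for $\alpha>1$, although it fails for $\alpha<1$. As far as we know, no necessary and sufficient condition has been published.

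To state ours, let $\mW$ be the Whitney decomposition of $\Omega$ from Subsection \ref{sec:whitney}. Let $\ell(Q)$ be the side length of $Q$, and put
\[
D(Q,S)=\ell(Q)+\dist(Q,S)+\ell(S),\qquad m(Q,S)=\frac{|Q||S|}{D(Q,S)^{d+\alpha}},\qquad c(P)=\ell(P)^{d-\alpha}.
\]
A \textit{chain} $\gamma$ is a finite sequence of distinct cubes in which consecutive cubes share a $(d-1)$-dimensional part of a face. A \textit{timed chain} is a chain together with numbers $t(P)>0$, $P\in\gamma$, whose sum is at most $1$. We say that $\Omega$ satisfies \cond Gp if for all $Q\neq S$ there is a random timed chain $(\gamma_{Q,S},t_{Q,S})$ from $Q$ to $S$ such that
\begin{equation}\tag{$\mathbf G_p$}
\sum_{Q\neq S}m(Q,S)\,\EE\big[t_{Q,S}(P)^{1-p};\ P\in\gamma_{Q,S}\big]\leq C\,c(P)\quad\text{for every }P\in\mW.
\end{equation}
In words, the mass $m(Q,S)$ has to be moved from $Q$ to $S$ in unit time. A fast passage through a cube is expensive, and no cube may be overloaded.

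Our main result is the following.

\begin{theorem}\label{th:main}
Let $p\geq d-1+\alpha$, that is, $(1-s)p\geq d-1$. Then a domain satisfies \cond Cp if and only if it satisfies \cond Gp. The equivalence holds for all $p$ if $\Omega$ satisfies the measure density condition
\begin{equation}\label{eq:density}
|B(x,R)\cap\Omega|\gtrsim R^d,\qquad x\in\Omega,\quad 0<R<\diam\Omega.
\end{equation}
The implication $\cond Gp\Rightarrow\cond Cp$ holds for all $p$ and all domains.
\end{theorem}

In each implication the constant depends only on $d,\alpha,p,\theta$ and on the constants in the hypotheses. The first statement follows from the other two and from a rigidity result.

\begin{theorem}\label{th:density}
If $p\geq d-1+\alpha$, then \cond Cp implies \eqref{eq:density}.
\end{theorem}

By a theorem of Zhou \cite{Zh}, such a domain is therefore a $W^{s,p}$-extension domain. For smaller $p$ comparability can hold on thin domains. We show that it holds on $\mR^k\times(0,1)^l$ exactly when $p<l+\alpha$. This completes \cite[Theorem 1.2]{Ru}, where $p=2$ and $l+\alpha>k+1$ is shown to suffice.

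For a given domain and a given $\alpha$, the exponents for which \cond Cp holds form an initial interval, possibly empty (Proposition \ref{prop:lower}). In the plane the chain condition always determines its endpoint.

\begin{theorem}\label{th:plane}
If $d=2$, then on every domain \cond Cp implies \cond Gr for all $r<p$.
\end{theorem}

For bounded simply connected domains the endpoint can be found by counting cubes along quasihyperbolic geodesics (Corollary \ref{cor:geod}). The restrictions in Theorems \ref{th:main} and \ref{th:plane} cannot be removed.

\begin{theorem}\label{th:sharp}
Let $p<d-1+\alpha$.
\begin{enumerate}
\item[(a)] There is a domain in $\mR^d$ which satisfies \cond Cp but not \cond Gp.
\item[(b)] If $d\geq3$ and $\alpha<d$, there is a domain which satisfies \cond Cp but does not satisfy \cond Gr for any $r$.
\end{enumerate}
\end{theorem}

For general domains with $p<d-1+\alpha$ we do not decide what happens at the endpoint. If in addition $d\geq3$, we describe the endpoint only in terms of capacity. We do not treat mixed Triebel--Lizorkin norms or other kernels.

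Bounds of the type \cond Gp are a standard tool for comparing Markov chains, see Diaconis and Saloff-Coste \cite{DS} and Kahale \cite{Ka}. The duality between flows and metrics which we use is in the spirit of Linial, London and Rabinovich \cite{LLR}. A local relative of Theorem \ref{th:main} is Keith's description of Poincar\'e inequalities by curve families \cite{Ke}. Theorem \ref{th:plane} rests on the random partitions of Klein, Plotkin and Rao \cite{KPR}, applied as in \cite{Rao}. The domains in Theorem \ref{th:sharp} are modeled on diamond graphs \cite{NR,LN} and expanders \cite{LLR,Mat}.

Section 2 contains the discretization and the duality argument. Theorems \ref{th:density} and \ref{th:main} are proved in Sections 3 and 4. Section 5 deals with planar domains. In Section 6 we give examples and prove Theorem \ref{th:sharp}. Section 7 records a consequence for jump processes.

\section{Preliminaries}

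We write $d\mu=|x-y|^{-d-\alpha}\,dy\,dx$ on $\Omega\times\Omega$, $\beta=d+\alpha$, and $\Delta f(x,y)=f(x)-f(y)$. The center of a cube $Q$ is $x_Q$, and $f_A$ is the mean of $f$ over $A$.

\subsection{Whitney decomposition and discrete seminorms}\label{sec:whitney}
Let $\mW$ consist of the maximal closed dyadic cubes $Q$ with $\dist(Q,\Omega^c)\geq10\,\theta^{-1}\diam Q$. Then $10\diam Q\leq\delta\lesssim\ell(Q)$ on $Q$. Let $x\in Q$ and $y\in S$. If $Q\cap S\neq\emptyset$, then $\ell(S)\leq2\ell(Q)$ and $|x-y|<\theta\delta(x)$. Otherwise $|x-y|\approx D(Q,S)$.

We write $Q\sim S$ if $Q\cap S$ has dimension $d-1$. This makes $\mW$ a connected graph of bounded degree, which is planar for $d=2$. The cubes containing a given point span a connected subgraph. For functions $u$ and $\rho\geq0$ on $\mW$ we put
\[
|\nabla u|(P)=\max_{P'\sim P}|u(P)-u(P')|,\qquad \|\rho\|_p^p=\sum_Pc(P)\rho(P)^p,\qquad \mD_p(u)=\sum_{Q,S}m(Q,S)|u(Q)-u(S)|^p.
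\]

In the next lemma the functions may take values in a Banach space. The constants do not depend on the space, and they are uniform for $\alpha$ in compact subsets of $(0,p)$.

\begin{lemma}\label{lem:disc}\leavevmode
\begin{enumerate}
\item[(a)] If $f$ is smooth, or real-valued and locally Lipschitz, then $\mT_p(f)\lesssim\int_\Omega|\nabla f|^p\delta^{p-\alpha}$.
\item[(b)] For every $u$ there is a smooth $f$, independent of $\alpha$, with $\mD_p(u)\lesssim\mF_p(f)$ and $\int_\Omega|\nabla f|^p\delta^{p-\alpha}\lesssim\|\nabla u\|_p^p$.
\item[(c)] If $\mT_p(f)<\infty$ and $u(Q)=f_Q$, then $\|\nabla u\|^p_p\lesssim\mT_p(f)$ and $\mF_p(f)\lesssim\mT_p(f)+\mD_p(u)$.
\end{enumerate}
Consequently, \cond Cp does not depend on $\theta$, and it is equivalent to
\begin{equation}\label{eq:disc}
\mD_p(u)\lesssim\|\nabla u\|_p^p,\qquad u\colon\mW\to\mR.
\end{equation}
\end{lemma}

\begin{proof}
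(a) If $|h|<\delta(x)$, then $|f(x+h)-f(x)|\leq|h|\int_0^1|\nabla f(x+th)|\,dt$ almost everywhere, and $\delta(x+th)>(1-t)|h|$. By Minkowski's inequality,
\[
\mT_p(f)^{1/p}\leq\int_0^1\Big(\int_\Omega|\nabla f(z)|^p\int_{|h|<\delta(z)/(1-t)}|h|^{p-\beta}\,dh\,dz\Big)^{1/p}dt.
\]
This gives (a), because $(1-t)^{\alpha/p-1}$ is integrable.

(b) Take a smooth partition of unity $(\varphi_Q)$ with $\varphi_Q$ supported in $\frac98Q$ and $|\nabla\varphi_Q|\lesssim1/\ell(Q)$. Let $f=\sum u(Q)\varphi_Q$. Then $f=u(Q)$ on $\frac12Q$, and $\ell(Q)|\nabla f|\lesssim\sum_{S\cap Q\neq\emptyset}|\nabla u|(S)$ on $Q$. Both estimates follow.

(c) The products $Q\times S$ of intersecting cubes lie in the domain of integration of $\mT_p$. Hence $f\in L^p_{\rm loc}(\Omega)$, and Jensen's inequality bounds $\|\nabla u\|_p^p$ and $\sum_Q\ell(Q)^{-\alpha}\int_Q|f-f_Q|^p$ by a multiple of $\mT_p(f)$. On the other products we write
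\[
|f(x)-f(y)|\leq|f(x)-f_Q|+|f_Q-f_S|+|f_S-f(y)|
\]
and use $\sum_S|S|D(Q,S)^{-\beta}\lesssim\ell(Q)^{-\alpha}$.

By (a) and (b), comparability with any truncation parameter in $(0,1]$ implies \eqref{eq:disc}. By (c), \eqref{eq:disc} implies comparability with the parameter $\theta$.
\end{proof}

\subsection{Random chains and duality}
For $\rho\colon\mW\to[0,\infty)$ let $d_\rho$ be the path pseudometric on $\mW$ in which the edge $P\sim P'$ has length $\rho(P)+\rho(P')$. If $u$ is $1$-Lipschitz for $d_\rho$, then
\[
|\nabla u|(P)\leq\rho^*(P):=\rho(P)+\max_{P'\sim P}\rho(P'),\qquad\text{and}\qquad\|\rho^*\|_p\lesssim\|\rho\|_p.
\]

\begin{proposition}\label{prop:dual}
On every domain the following are equivalent: condition \cond Gp; comparability for strongly measurable functions with values in any Banach space; and the inequality
\begin{equation}\tag{$\mathbf M_p$}
\sum_{Q,S}m(Q,S)\,d_\rho(Q,S)^p\lesssim\|\rho\|_p^p\quad\text{for all }\rho\geq0.
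\end{equation}
In particular, \cond Gp implies \cond Cp.
\end{proposition}

\begin{proof}
Taking $\rho=|\nabla u|$ in \cond Mp gives the vector-valued form of \eqref{eq:disc}. Conversely, fix $O\in\mW$ and apply that form to $u(Q)=(d_\rho(Q,R)-d_\rho(O,R))_{R\in\mW}\in\ell^\infty$. This map preserves distances, so we get \cond Mp. By Lemma \ref{lem:disc}, the last two conditions are equivalent.

Number the pairs $Q\neq S$ by $i=1,2,\ldots$, and write $m_i=m(Q,S)$. Let $e_i(\rho)$ be the infimum of $\sum_{P\in\gamma}\rho(P)$ over the chains from $Q$ to $S$. Then $e_i(\rho)\leq d_\rho(Q,S)\leq2e_i(\rho)$. The \textit{load} of a random timed chain is the function $L(P)=\EE[t(P)^{1-p};P\in\gamma]$. We have
\begin{equation}\label{eq:load}
e_i(\rho)^p=\inf_L\sum_PL(P)\rho(P)^p,
\end{equation}
where $L$ runs over the loads for the $i$-th pair. Here ``$\leq$'' is H\"older's inequality. For ``$\geq$'' take a deterministic chain, let $t$ be proportional to $\rho+\eps$, and let $\eps\to0$. Thus \cond Gp implies \cond Mp.

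For the converse we first prove the following claim.

\textit{Let $I$ be a finite set of pairs and let $b\colon\mW\to(0,\infty)$. If $\sum_{i\in I}m_ie_i(\rho)^p\leq\sum b\rho^p$ for all $\rho$, then there are loads $L_i$ with $\sum_{i\in I}m_iL_i\leq2b$.}

Exhaust $\mW$ by an increasing sequence of finite connected sets $\mW_k$ containing the pairs from $I$. Define $e_i^k$ using only chains in $\mW_k$. For some $k$ we have
\begin{equation}\label{eq:finite}
\sum_{i\in I}m_ie_i^k(\rho)^p\leq\frac32\sum b\rho^p\quad\text{for all }\rho.
\end{equation}
Otherwise there are $\rho_k$ which violate \eqref{eq:finite} and satisfy $\sum b\rho_k^p=1$. Along a subsequence $\rho_k\to\rho$ pointwise, and $\sum b\rho^p\leq1$. Chains are finite, so $e_i(\rho)\geq\limsup e_i^k(\rho_k)$. This contradicts the assumption.

The vectors $\sum_Im_iL_i$ which come from chains in $\mW_k$ with finitely supported laws form a convex subset of $\mR^{\mW_k}$. Suppose that it misses the open convex set $\{L<2b\}$. Then there is $w\geq0$, $w\neq0$, such that $\sum_Pw\sum_Im_iL_i\geq2\sum_Pwb$ for all these loads. By \eqref{eq:load} for $\mW_k$, the function $\rho=w^{1/p}$ violates \eqref{eq:finite}. This proves the claim.

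Now assume $\sum_im_ie_i(\rho)^p\leq C\|\rho\|_p^p$. The claim gives loads $L_i^n$ with $\sum_{i\leq n}m_iL_i^n\leq2Cc$. Along a subsequence $L_i^n\to\tilde L_i$ pointwise for every $i$, and $\sum_im_i\tilde L_i\leq2Cc$. By dominated convergence, $e_i(\rho)^p\leq\sum\tilde L_i\rho^p$ whenever $\|\rho\|_p<\infty$. So the claim applies to $I=\{i\}$ and $b=m_i\tilde L_i+2^{-i}c$. The loads obtained in this way satisfy $\sum_im_iL_i\leq(4C+2)c$, which is \cond Gp.
\end{proof}

\subsection{Lowering the exponent}
Consider the isocapacitary condition
\begin{equation}\tag{$\mathbf I_p$}
\mu(\{g=0\}\times\{g=1\})\lesssim\mT_p(g)\quad\text{for all measurable }g\colon\Omega\to[0,1].
\end{equation}
Conditions of this type for difference seminorms were introduced by Maz'ya \cite{Maz}. The proof below is the familiar sawtooth embedding of a snowflaked line.

\begin{proposition}\label{prop:lower}
On every domain, $\cond Cp\Rightarrow\cond Ip\Rightarrow\cond Cr$ for all $r<p$.
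\end{proposition}

\begin{proof}
The first implication is trivial. For the second, given $f$ and $\lambda>0$, put
\[
g_j=\min\big(1,(2\dist(f/\lambda-j/2,4\mZ)-1/2)_+\big),\qquad j=0,\ldots,7.
\]
If $\lambda<|f(x)-f(y)|\leq2\lambda$, then $g_j(x)=0$ and $g_j(y)=1$ for some $j$. Hence
\[
\mu\{\lambda<|\Delta f|\leq2\lambda\}\lesssim\iint_{|x-y|<\theta\delta(x)}\min(1,|\Delta f|/\lambda)^p\,d\mu.
\]
Multiply by $\lambda^r$, sum over $\lambda\in2^{\mZ}$, and use
\begin{equation}\label{eq:dyadic}
\sum_{\lambda\in2^\mZ}\lambda^r\min(1,a/\lambda)^p\lesssim a^r,\qquad a\geq0.
\end{equation}
This gives \cond Cr.
\end{proof}

\section{Proof of Theorem \ref{th:density}}

By Proposition \ref{prop:lower} we may assume that $p=d-1+\alpha$. Then $p-\alpha=d-1$ and $p+1=\beta$. Let $V(x,R)=|B(x,R)\cap\Omega|$. It suffices to prove $V(x,R)\gtrsim R^d$ for $x\in\partial\Omega$ and $R<\frac12\diam\Omega$. The first two steps are a variant of the volume halving argument of \cite{HKT,Zh}.

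\textbf{Step 1.} Let $x\in\partial\Omega$, $0<R_1<R_2$, $h=R_2-R_1$ and $M=V(x,R_2)-V(x,R_1)$. We construct a Lipschitz function $0\leq\varphi\leq1$, equal to $1$ on $B(x,R_1)$ and to $0$ outside $B(x,R_2)$, such that
\begin{equation}\label{eq:cutoff}
\int_\Omega|\nabla\varphi|^p\delta^{d-1}\lesssim h^{-\beta}M^2.
\end{equation}
Let $a(t)$ be the area of $\Omega\cap\partial B(x,t)$. For $y\in\Omega$ we have $\delta(y)\leq|y-x|$, and so $\delta(y)^{d-1}\lesssim a(|y-x|)$. The set $J=\{t\in(R_1,R_2):a(t)\leq2M/h\}$ has measure at least $h/2$. Put $\varphi(y)=|J\cap(|y-x|,\infty)|/|J|$. The left side of \eqref{eq:cutoff} is at most a multiple of $|J|^{-p}\int_Ja^2\lesssim h^{-p-1}M^2$.

\textbf{Step 2.} We show that for $x\in\partial\Omega$ and $R<\frac12\diam\Omega$,
\begin{equation}\label{eq:doubling}
V(x,R/2)\gtrsim V(x,R),\qquad V(x,R)-V(x,4R/5)\gtrsim V(x,R).
\end{equation}
Write $V=V(x,R)$. For $R_2\leq R$, condition \cond Cp, Lemma \ref{lem:disc}(a) and \eqref{eq:cutoff} give
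\begin{equation}\label{eq:shell}
R^{-\beta}\,V(x,R_1)\big(V-V(x,R_2)\big)\lesssim h^{-\beta}M^2.
\end{equation}
Since $\Omega$ is connected, $V(x,\cdot)$ is continuous and strictly increasing on $[0,R]$. For $j\geq1$ define $t_j$ and $s_j$ by $V(x,t_j)=2^{-j}V=V-V(x,s_j)$. Then $t_j\to0$ and $s_j\to R$. By \eqref{eq:shell}, both $t_j-t_{j+1}$ and $s_{j+1}-s_j$ are at most $C2^{-j/\beta}R$. So $t_j\leq R/2$ and $s_j\geq4R/5$ for a fixed large $j$, which proves \eqref{eq:doubling}.

\textbf{Step 3.} The constant in \cond Cp is invariant under similarities, so let $x=0$ and $R=5$. Put $V=V(0,5)$ and $\delta_0=\sup_{\Omega\cap B(0,4)}\min(\delta,1)$. Since $V\gtrsim\delta_0^d$, it suffices to bound $\delta_0$ from below. We may assume that $\delta_0<1/100$. Let $\varphi$ be the function from Step 1 for the radii $2$ and $3$. By \cond Cp we have $\mF_p(\varphi)\lesssim V^2$. We will show that each scale between $\delta_0$ and $1/100$ contributes a multiple of $V^2$ to $\mF_p(\varphi)$.

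Let $\delta_0<\tau<1/100$, and let $\{x_i\}$ be a maximal $\tau$-separated subset of $\partial\Omega\cap B(0,5)$. The sets $A_i=B(x_i,2\tau)\cap\Omega$ cover $\Omega\cap B(0,4)$ with bounded overlap. By \eqref{eq:doubling}, $|A_i|\approx|A_j|$ if $|x_i-x_j|\leq6\tau$. Let $\psi_i$ be the function from Step 1 for the center $x_i$ and the radii $2\tau$ and $3\tau$. By \eqref{eq:doubling} again, $\int_\Omega|\nabla\psi_i|^p\delta^{d-1}\lesssim\tau^{-\beta}|A_i|^2$. Put
\[
f=\frac{\sum_i\varphi_{A_i}\psi_i}{\sum_i\psi_i}\ \text{ on }\Omega\cap B(0,4),\qquad f=0\ \text{ elsewhere in }\Omega.
\]
Then $f=1$ on $\Omega\cap B(0,1)$ and $f=0$ outside $B(0,7/2)$, so $\mF_p(f)\gtrsim V^2$ by \eqref{eq:doubling}. Moreover,
\[
|\nabla f|\leq\sum_i|\nabla\psi_i|\max_{j:\,|x_i-x_j|\leq6\tau}|\varphi_{A_i}-\varphi_{A_j}|.
\]
Using \cond Cp, Lemma \ref{lem:disc}(a) and Jensen's inequality, we get
\[
V^2\lesssim\sum_{|x_i-x_j|\leq6\tau}\tau^{-\beta}|A_i||A_j||\varphi_{A_i}-\varphi_{A_j}|^p\lesssim\tau^{-\beta}\iint_{y,z\in\Omega,\ |y-z|\leq10\tau}|\varphi(y)-\varphi(z)|^p\,dy\,dz.
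\]
Integration with respect to $d\tau/\tau$ gives $V^2\log\frac1{100\delta_0}\lesssim\mF_p(\varphi)\lesssim V^2$. Hence $\delta_0\gtrsim1$. \qed

\section{Proof of Theorem \ref{th:main}}

In view of Proposition \ref{prop:dual} and Theorem \ref{th:density}, it remains to show that \cond Cp and \eqref{eq:density} imply \cond Mp. We assume both throughout this section. We first lower the order of the kernel slightly. Then we attach to every cube a larger cube which is near to it in the metric $d_\rho$. Finally we show that few pairs of cubes can stay far apart in $d_\rho$ when this operation is repeated many times.

\subsection{Lowering the order}
Let $\alpha_0=\alpha-\eps$, where $0<\eps\leq\alpha/2$. A superscript $0$ means that $\alpha$ is replaced by $\alpha_0$, as in $\mF^0_p$, $\mD_p^0$ and $c^0$. Until $\eps$ is fixed, the constants do not depend on it.

\begin{lemma}\label{lem:order}
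If $\eps$ is small enough, then $\mF_p^0(f)\lesssim\mT_p^0(f)$ for all bounded $f$ with $\mF_p^0(f)<\infty$.
\end{lemma}

\begin{proof}
For $\tau>0$ let $\omega(\tau)=\tau^{-\beta}\iint_{|x-y|<2\tau}|\Delta f|^p\,dy\,dx$. For $\tau<\diam\Omega$ let $f_\tau(x)=\int_\Omega k(x,z)f(z)\,dz$, where $k(x,\cdot)$ is the probability density on $\Omega$ proportional to $(\tau-|x-z|)_+$. By \eqref{eq:density} we have $k\lesssim\tau^{-d}$ and $|k(x,z)-k(y,z)|\lesssim\tau^{-d-1}|x-y|$. Therefore $\tau^{-\alpha}\int_\Omega|f-f_\tau|^p\lesssim\omega(\tau)$, and for $|x-y|\leq\tau$,
\[
|f_\tau(x)-f_\tau(y)|^p\lesssim\frac{|x-y|^p}{\tau^{p+d}}\int_{B(x,2\tau)\cap\Omega}|f(z)-f(x)|^p\,dz.
\]
Since $0<\alpha<p$, it follows that
\[
\iint_{|x-y|>\tau}|\Delta f-\Delta f_\tau|^p\,d\mu+\iint_{|x-y|\leq\tau}|\Delta f_\tau|^p\,d\mu\lesssim\omega(\tau).
\]
Applying \cond Cp to $f_\tau$, we obtain
\[
\iint_{|x-y|>\tau}|\Delta f|^p\,d\mu\lesssim\iint_{\tau<|x-y|<\theta\delta(x)}|\Delta f|^p\,d\mu+\omega(\tau).
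\]
For $\tau\geq\diam\Omega$ this is trivial. Integration against $\eps\tau^{\eps-1}d\tau$ over $(0,\infty)$ gives $\mF_p^0(f)\lesssim\mT_p^0(f)+\eps\mF_p^0(f)$. For small $\eps$ the last term can be absorbed.
\end{proof}

Fix $\rho$ with $\|\rho\|_p<\infty$. In proving \cond Mp we may assume that $\rho>0$ everywhere. Let $\mW(P,R)=\{Q:|x_Q-x_P|\leq R\}$. For $P\in\mW$, $\lambda>0$ and $R\geq\delta(x_P)$ put
\[
v(Q)=\big(1-d_\rho(P,Q)/\lambda\big)_+,\qquad\psi(Q)=\min\big(1,(2-|x_Q-x_P|/R)_+\big),\qquad u=v\psi.
\]
Then $|\nabla u|(Q)\lesssim\rho^*(Q)/\lambda+v(Q)\ell(Q)/R$, and $|\nabla u|$ vanishes outside $\mW(P,3R)$. In particular $\|\nabla u\|_p<\infty$. The function $f$ from Lemma \ref{lem:disc}(b) is bounded and has bounded support, and $\mF_p(f)<\infty$ by \cond Cp. Hence $\mF^0_p(f)<\infty$. Lemmas \ref{lem:order} and \ref{lem:disc} now give
\begin{equation}\label{eq:local}
\mD_p^0(u)\lesssim\lambda^{-p}\sum_{Q\in\mW(P,3R)}c^0(Q)\rho^*(Q)^p+R^{-p}\sum_{Q\in\mW(P,3R)}v(Q)^p\ell(Q)^{d+p-\alpha_0}.
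\end{equation}

\subsection{Parents of cubes}
For constants $A,\Lambda\geq1$ define
\[
a(P)=A\Big(\frac1{c^0(P)}\sum_{Q\in\mW(P,15\Lambda^2\ell(P))}c^0(Q)\rho^*(Q)^p\Big)^{1/p}.
\]
A given $Q$ occurs in this sum only if $\ell(P)\gtrsim\ell(Q)$, and only for boundedly many $P$ of each size. Since $c(P)/c^0(P)=\ell(P)^{-\eps}$, we get
\begin{equation}\label{eq:anorm}
\|a\|_p^p\lesssim\eps^{-1}\|\rho\|_p^p.
\end{equation}
We call $P$ a \textit{top cube} if $\Lambda\ell(P)\geq\diam\Omega$. There are boundedly many top cubes, and none if $\Omega$ is unbounded.

\begin{lemma}\label{lem:parent}
There are $A$ and $\Lambda$, independent of $\eps$ and $\rho$, such that every $P$ which is not a top cube has a \emph{parent} $P'\in\mW$ satisfying
\[
2\ell(P)\leq\ell(P')\leq\Lambda\ell(P),\qquad|x_{P'}-x_P|\leq\Lambda\ell(P),\qquad d_\rho(P,P')\leq a(P).
\]
Moreover, $\delta(x_P)\leq\Lambda\ell(P)$ for all $P$.
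\end{lemma}

\begin{proof}
Rescale so that $\ell(P)=1$, and take $\lambda=a(P)$. Suppose that $v$ vanishes on all cubes of $\mW(P,\Lambda)$ which are larger than $P$. For $\delta(x_P)\leq R\leq\Lambda$ put
\[
\Phi(R)=\sum_{Q\in\mW(P,R)}v(Q)^p|Q|.
\]
Then $1\leq\Phi(R)\leq C_0R^d$.

Let $\delta(x_P)\leq R\leq\Lambda/10$. Since $\Omega$ is connected and $\diam\Omega>\Lambda$, there is $y\in\Omega$ with $|y-x_P|=5R$. We have $\psi=0$ on the cubes meeting $B(y,R)$. By \eqref{eq:density} their total volume is at least a multiple of $R^d$. Thus $\mD_p^0(u)\gtrsim R^{-\alpha_0}\Phi(R)$, and \eqref{eq:local} yields
\[
\Phi(R)\leq C_1R^\alpha A^{-p}+C_1R^{\alpha-p}\Phi(3R).
\]
The constants $C_0$ and $C_1$ do not depend on $A$ or $\Lambda$.

Choose $R_0\geq\sup_Q\delta(x_Q)/\ell(Q)$ with $2C_1R_0^{\alpha-p}\leq3^{-d-1}$. Then choose $n$ with $3^n>C_0R_0^d$, put $\Lambda=10\cdot3^nR_0$, and take $A\geq1$ with $C_1\Lambda^\alpha A^{-p}\leq1/2$. We obtain $\Phi(3R)\geq3^{d+1}\Phi(R)$ for $R_0\leq R\leq3^nR_0$. So $\Phi(3^nR_0)\geq3^{n(d+1)}>C_0(3^nR_0)^d$, a contradiction.

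Hence $v(P')>0$ for some $P'\in\mW(P,\Lambda)$ with $\ell(P')\geq2$. Finally, $\ell(P')\leq\delta(x_{P'})/10\leq\Lambda$.
\end{proof}

We fix one parent for each such cube, and we count a cube among its own ancestors. If $P$ is an ancestor of $Q$, then summing a geometric series gives
\begin{equation}\label{eq:anc}
|x_P-x_Q|\leq\Lambda\ell(P).
\end{equation}
In particular, the descendants of $P$ have total volume at most a multiple of $|P|$.

\subsection{Close pairs}
An ordered pair $\pi=(Q,S)$ is \textit{close} if
\[
|x_Q-x_S|\leq2\Lambda(\ell(Q)+\ell(S))\qquad\text{and}\qquad\Lambda^{-1}\leq\ell(Q)/\ell(S)\leq\Lambda.
\]
Each cube belongs to boundedly many close pairs. We put $\ell(\pi)=\min(\ell(Q),\ell(S))$, $c(\pi)=\ell(\pi)^{d-\alpha}$ and $c^0(\pi)=\ell(\pi)^{d-\alpha_0}$.

\begin{lemma}\label{lem:close}
If $\eps$ is fixed and small enough, then $\sum_{\pi\ \rm close}c(\pi)d_\rho(\pi)^p\lesssim\|\rho\|_p^p$.
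\end{lemma}

\begin{proof}
Call a close pair $\pi=(Q,S)$ \textit{terminal} if both cubes are top cubes. Otherwise its \textit{lift} $\pi'$ is obtained by replacing the smaller cube by its parent; in case of a tie we replace the first one. By Lemma \ref{lem:parent}, $\pi'$ is close and $\ell(\pi)\leq\ell(\pi')\leq\Lambda\ell(\pi)$. Every pair is the lift of boundedly many pairs. We write $\pi_0=\pi$ and $\pi_{i+1}=\pi_i'$.

Put $a(\pi)=a(Q)+a(S)$ if $\pi$ is not terminal. Then $|d_\rho(\pi')-d_\rho(\pi)|\leq a(\pi)$. For terminal $\pi$ put $a(\pi)=d_\rho(\pi)$. Inequality \eqref{eq:disc}, applied to $d_\rho(Q,\cdot)$, gives $c(\pi)d_\rho(\pi)^p\lesssim\|\rho\|_p^p$ for each terminal pair. Together with \eqref{eq:anorm}, this shows that
\begin{equation}\label{eq:apairs}
\sum_{\pi\ \rm close}c(\pi)a(\pi)^p\lesssim\eps^{-1}\|\rho\|_p^p.
\end{equation}

Let $\eta_i=\frac1{20}(i+1)^{-2}$, so that $\sum_{i\geq0}\eta_i<\frac1{10}$. We say that $\pi$ has \textit{level} $\lambda\in2^\mZ$ if $\lambda<d_\rho(\pi)\leq2\lambda$. Such a pair \textit{survives $j$ steps} if $a(\pi_i)\leq\eta_i\lambda$ for all $i<j$. In that case induction shows that $d_\rho(\pi_i)\geq0.9\lambda$ for $i\leq j$ and that $\pi_i$ is not terminal for $i<j$. In particular $\pi_j$ is defined.

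Fix a close pair $\tau$, a level $\lambda$ and $j\geq0$. Let $\Pi$ be the set of pairs of level $\lambda$ which survive $j$ steps and satisfy $\pi_j=\tau$. We claim that there is a constant $q<1$ such that
\begin{equation}\label{eq:packing}
\sum_{\pi\in\Pi}c(\pi)\lesssim q^jc(\tau).
\end{equation}
We may assume that $j\geq1$. For $i<j$ let $\Pi_i=\{\pi_i:\pi\in\Pi\}$ and $W_i=\sum_{\sigma\in\Pi_i}c^0(\sigma)$. These sets are finite. They are disjoint, because lifting increases the sum of the side lengths.

Let $(P,\tilde P)\in\Pi_i$, and let $(Q,S)\in\Pi_k$, $k\leq i$, be a pair whose $(i-k)$-th lift is $(P,\tilde P)$. Then $d_\rho(P,Q)\leq0.1\lambda$ and $d_\rho(Q,S)\geq0.9\lambda$, so $d_\rho(P,S)\geq0.8\lambda$. By \eqref{eq:anc}, both $Q$ and $S$ belong to $\mW(P,R)$ with $R=5\Lambda^2\ell(P)$. So the function $u$ built from $P$, $\lambda$ and $R$ satisfies $u(Q)-u(S)\geq0.7$. By \eqref{eq:local}, the sum of $c^0$ over all these pairs $(Q,S)$ is at most a multiple of
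\[
c^0(P)\big((a(P)/\lambda)^p+1\big)\leq2c^0(P).
\]
Summing over $\Pi_i$, we get $W_0+\dots+W_i\leq C_2W_i$, where $C_2>1$ does not depend on $\eps$. Equivalently,
\[
W_0+\dots+W_{i-1}\leq(1-1/C_2)(W_0+\dots+W_i).
\]
Since $W_{j-1}\lesssim c^0(\tau)$, it follows that $W_0\lesssim(1-1/C_2)^jc^0(\tau)$. For $\pi\in\Pi$ we have $c(\pi)\leq\Lambda^{j\eps}\ell(\tau)^{-\eps}c^0(\pi)$. We now fix $\eps$ so small that Lemma \ref{lem:order} applies and $q=(1-1/C_2)\Lambda^\eps<1$. This proves \eqref{eq:packing}.

No pair $\pi=(Q,S)$ survives forever. Indeed, \eqref{eq:packing} would then give $c(\pi_j)\to\infty$. But the values of $d_\rho(Q,\cdot)$ on the two cubes of $\pi_j$ differ by at least $0.7\lambda$, so \eqref{eq:disc} gives $c(\pi_j)\lambda^p\lesssim\|\rho\|_p^p$.

Thus every pair of level $\lambda$ survives exactly $j$ steps for some $j\geq0$, and then $a(\pi_j)>\eta_j\lambda$. By \eqref{eq:packing} and \eqref{eq:apairs},
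\[
\sum_\pi c(\pi)d_\rho(\pi)^p\lesssim\sum_\tau\sum_{j\geq0}\ \sum_{\lambda<a(\tau)/\eta_j}\lambda^pq^jc(\tau)\lesssim\sum_\tau c(\tau)a(\tau)^p\lesssim\|\rho\|_p^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $Q,S\in\mW$ let $R=\max(|x_Q-x_S|,\ell(Q),\ell(S))$. Then $R\approx D(Q,S)$ and $R\leq\diam\Omega$. Let $\hat Q$ and $\hat S$ be the largest ancestors of $Q$ and $S$ with side length at most $R$. Their side lengths are at least $R/\Lambda$, so by \eqref{eq:anc} the pair $(\hat Q,\hat S)$ is close. We have
\[
d_\rho(Q,S)\leq d_\rho(Q,\hat Q)+d_\rho(\hat Q,\hat S)+d_\rho(\hat S,S).
\]
The sum of $m(Q,S)$ over all pairs with $(\hat Q,\hat S)=\pi$ is at most a multiple of $\ell(\pi)^{2d-\beta}=c(\pi)$. So Lemma \ref{lem:close} handles the middle term. For the first term, H\"older's inequality gives
\[
d_\rho(Q,\hat Q)^p\lesssim\sum_Pa(P)^p\big(D(Q,S)/\ell(P)\big)^{\alpha/2},
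\]
where $P$ runs over the ancestors of $Q$ with $\ell(P)\leq R$. Therefore
\[
\sum_{Q,S}m(Q,S)d_\rho(Q,\hat Q)^p\lesssim\sum_P\frac{a(P)^p}{\ell(P)^{\alpha/2}}\sum_{Q\text{ descendant of }P}|Q|\sum_{S:\,D(Q,S)\gtrsim\ell(P)}\frac{|S|}{D(Q,S)^{d+\alpha/2}}\lesssim\|a\|_p^p.
\]
The third term is symmetric. By \eqref{eq:anorm} we obtain \cond Mp.
\end{proof}

\section{Planar domains}

We use the following theorem of Klein, Plotkin and Rao \cite{KPR}; see also \cite[Theorem 3]{AGG}. There is an absolute constant $\kappa\in(0,1)$ with this property. For every finite connected planar graph with positive edge lengths and every $\lambda>0$, there is a random partition of the vertices into sets of diameter at most $\lambda$ such that each ball of radius $\kappa\lambda$ lies in a single part with probability at least $1/2$.

\begin{proof}[Proof of Theorem \ref{th:plane}]
By Proposition \ref{prop:dual} it suffices to prove \cond Mr, and we may assume that $\rho>0$. Fix $\lambda>0$ and a finite set $\mathcal V\subset\mW$. Choose a finite connected subgraph of $\mW$ which contains $\mathcal V$ and whose path metric is at most $2d_\rho$ on $\mathcal V$. Partition it as above, and color the parts black or white by independent fair coins. Let $\mathcal V'$ be the set of white cubes in $\mathcal V$. Define $u=\min(1,d_\rho(\cdot,\mathcal V')/\lambda)$ on $\mW$, with $u=1$ if $\mathcal V'$ is empty. Then $|\nabla u|\leq\min(1,\rho^*/\lambda)$.

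Let $Q,S\in\mathcal V$ and $d_\rho(Q,S)>\lambda$. These cubes always lie in different parts. With probability at least $1/8$ the cube $S$ is white and the whole ball of radius $\kappa\lambda$ around $Q$ in the subgraph is black. Then $u(S)=0$ and $u(Q)\geq\kappa/2$. We take expectations in \eqref{eq:disc} and let $\mathcal V$ increase to $\mW$. This gives
\[
\sum_{d_\rho(Q,S)>\lambda}m(Q,S)\lesssim\sum_Pc(P)\min(1,\rho^*(P)/\lambda)^p.
\]
Multiplying by $\lambda^r$ and using \eqref{eq:dyadic}, we get \cond Mr.
\end{proof}

For $Q\neq S$ fix a geodesic from $x_Q$ to $x_S$ in the quasihyperbolic metric $|dx|/\delta(x)$. Let $[Q,S]$ be the family of cubes which meet it. Suppose that there is $C_0$ such that every quasihyperbolic geodesic $\Gamma$ and every curve $\Gamma'\subset\Omega$ with the same endpoints satisfy
\begin{equation}\label{eq:GH}
\operatorname{length}\Gamma\leq C_0\operatorname{length}\Gamma',\qquad\Gamma'\cap B(z,C_0\delta(z))\neq\emptyset\ \text{ for all }z\in\Gamma.
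\end{equation}
This holds in bounded Gromov hyperbolic domains, and in particular in bounded simply connected planar domains \cite{BHK,BB}.

\begin{proposition}\label{prop:geod}
Let $d\geq2$ and assume \eqref{eq:GH}. Then \cond Gp is equivalent to
\begin{equation}\label{eq:geod}
\sum_{Q\neq S}m(Q,S)\Big(\sum_{P\in[Q,S]}g(P)\Big)^p\lesssim\|g\|_p^p\quad\text{for all }g\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Since $[Q,S]$ contains a chain from $Q$ to $S$, \eqref{eq:geod} implies \cond Mp.

Conversely, let $\gamma$ be any chain from $Q$ to $S$. It carries a polygonal curve $\Gamma'$ from $x_Q$ to $x_S$ whose length in each $R\in\gamma$ is at most a multiple of $\ell(R)$. Let $P\in[Q,S]$, and let $z\in P$ lie on the geodesic. The cubes meeting $B=B(z,2C_0\delta(z))$ are contained in $C_1P$, for a constant $C_1$. We claim that
\[
\sum_{R\in\gamma,\ R\subset C_1P}\ell(R)\gtrsim\ell(P).
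\]
If $\Gamma'$ is not contained in $B$, this follows from the second part of \eqref{eq:GH}. Otherwise the sum is over all of $\gamma$, and we use $\delta(z)\leq\delta(x_Q)+C_0\operatorname{length}\Gamma'$.

Put $\rho(R)=\ell(R)\sum_{P:\,R\subset C_1P}g(P)/\ell(P)$. The claim gives $d_\rho(Q,S)\gtrsim\sum_{P\in[Q,S]}g(P)$. Since $\alpha<p$,
\[
\|\rho\|_p\lesssim\Big\|\sum_Pg(P)\ell(P)^{-\alpha/p}\mathbf 1_{C_1P}\Big\|_{L^p}\lesssim\Big\|\sum_Pg(P)\ell(P)^{-\alpha/p}\mathbf 1_{P}\Big\|_{L^p}=\|g\|_p.
\]
The second inequality is Bojarski's lemma \cite[Lemma 4.2]{Bo}. So \cond Mp implies \eqref{eq:geod}.
\end{proof}

For indicator functions, \eqref{eq:geod} becomes the counting condition
\begin{equation}\tag{$\mathbf H_p$}
\sum_{Q\neq S}m(Q,S)\,\big(\#(\mathcal A\cap[Q,S])\big)^p\lesssim\sum_{P\in\mathcal A}\ell(P)^{d-\alpha}\quad\text{for all }\mathcal A\subset\mW.
\end{equation}

\begin{corollary}\label{cor:geod}
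Let $\Omega\subset\mR^2$ be bounded and simply connected. For $r<p$ we have $\cond Cp\Rightarrow\cond Hr$ and $\cond Hp\Rightarrow\cond Cr$. If $p\geq1+\alpha$, then \cond Cp is equivalent to \eqref{eq:geod}.
\end{corollary}

\begin{proof}
The first and the last statement follow from Proposition \ref{prop:geod} and Theorems \ref{th:plane} and \ref{th:main}. If \cond Hp holds, then it also holds with the exponent $1$. Thus the linear operator $g\mapsto\sum_{P\in[Q,S]}g(P)$ is of restricted types $(1,1)$ and $(p,p)$. By the Stein--Weiss theorem \cite{SW} it is of strong type $(r,r)$. This gives \cond Gr, and so \cond Cr.
\end{proof}

\section{Examples}

\subsection{Uniform domains and strips}

\begin{example}\label{ex:uniform}
In a uniform domain any $Q$ and $S$ are joined by a chain with the following properties, cf.\ \cite{PS}. Its cubes have side length $\lesssim D(Q,S)$, there are boundedly many of each size, and each of them satisfies $\min(D(Q,P),D(S,P))\lesssim\ell(P)$. Fix $0<\eta<\alpha/(p-1)$, and let $t(P)$ be a small multiple of $(\ell(P)/D(Q,S))^\eta$. The left side of \cond Gp is then at most a multiple of
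\[
\ell(P)^d\sum_S\frac{|S|}{D(P,S)^{\beta}}\Big(\frac{D(P,S)}{\ell(P)}\Big)^{\eta(p-1)}\lesssim c(P).
\]
This recovers comparability on uniform domains.
\end{example}

\begin{example}
Let $\Omega=\mR^k\times(0,1)^l$ with $k,l\geq1$. Then \cond Cp holds if and only if $p<l+\alpha$.

Split $\Omega$ into unit cubes $Q_i$, $i\in\mZ^k$, and put $u_i=f_{Q_i}$. By comparability on bounded boxes, $\mT_p(f)$ controls the part of $\mF_p(f)$ which comes from intersecting cubes. So it controls $\sum_i\int_{Q_i}|f-u_i|^p$ and $E=\sum_{|i-j|=1}|u_i-u_j|^p$. The triangle inequality in $\ell^p$ gives $\sum_i|u_{i+h}-u_i|^p\lesssim|h|^pE$. As in Lemma \ref{lem:disc}(c),
\[
\mF_p(f)\lesssim\mT_p(f)+E\sum_{h\in\mZ^k\setminus\{0\}}|h|^{p-\beta},
\]
and the series converges for $p<l+\alpha$.

Conversely, let $\phi\in C_c^\infty(\mR^k)$ be equal to $x_1$ on the unit ball, and let $f(x)=\phi(x_1/R,\ldots,x_k/R)$. Then $\mT_p(f)\lesssim R^{k-p}$, while $\mF_p(f)\gtrsim R^{k-p}\int_1^{R/2}t^{p-l-\alpha-1}\,dt$. So comparability fails for $p\geq l+\alpha$. The case $k=1$ shows that the range in Theorem \ref{th:density} is sharp.
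\end{example}

\subsection{Two families of graphs}
We now turn to Theorem \ref{th:sharp}. Consider finite connected graphs $G_n=(V_n,E_n)$, each with a finite family $F_n$ of additional edges. Parallel edges are allowed, and each $f\in F_n$ has a weight $b_f\in(0,1]$. Let $|f|$ be the distance in $G_n$ between the ends of $f$, and let $\Delta U(e)$ be the increment of $U$ along an edge $e$.

\begin{lemma}\label{lem:graphs}
One can choose these data so that
\begin{gather}
\sum_{f\in F_n}b_f|\Delta U(f)|^p\lesssim\sum_{e\in E_n}|\Delta U(e)|^p\quad\text{for all $n$ and all }U\colon V_n\to\mR,\label{eq:scalar}\\
|E_n|^{-1}\sum_{f\in F_n}b_f|f|^r\to\infty,\label{eq:metric}
\end{gather}
either \textup{(i)} with $r=p$ and with $(V_n,E_n\cup F_n)$ planar, or \textup{(ii)} for all $r$ simultaneously.
\end{lemma}

\begin{proof}
Both examples are well known. For (ii) take $3$-regular expanders, let $F_n$ consist of all pairs of vertices, and let $b_f=1/|V_n|$. Then \eqref{eq:scalar} is Matou\v sek's inequality \cite{Mat}, and $|f|\gtrsim\log|V_n|$ for at least half of the pairs.

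For (i) let $G_0$ be a single oriented edge. Obtain $G_k$ by replacing every edge $xy$ of $G_{k-1}$ with two oriented paths $xay$ and $xby$, and call $ab$ a diagonal of level $k$. The graph $G_n$ together with all diagonals is planar. We have $|E_n|=4^n$, and there are $4^{k-1}$ diagonals of level $k$, each with $|f|=2^{n-k+1}$.

Choose an edge of $G_n$ uniformly at random, and let $e_k$ be the edge of $G_k$ from which it descends. Then $X_k=2^k\Delta U(e_k)$ is a martingale. Comparing its values on the edges $xa$ and $xb$, we get
\[
\EE|X_k-X_{k-1}|^p\geq2^{-p}\,2^{k(p-2)}\sum_{f\text{ of level }k}|\Delta U(f)|^p.
\]
By the inequalities of H\"older and Burkholder, $\sum_{k\leq n}\EE|X_k-X_{k-1}|^p\lesssim n^{(1-p/2)_+}\EE|X_n|^p$. So \eqref{eq:scalar} holds with $b_f=n^{-(1-p/2)_+}2^{(n-k)(2-p)}$. The expression in \eqref{eq:metric} is then comparable to $n^{\min(1,p/2)}$. Finally, we split the diagonals into parallel copies of weight at most $1$.
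\end{proof}

\subsection{Domains built from graphs}
Assume that $p<d-1+\alpha$, that is, $\beta>p+1$. We describe the part of the construction which is common to (a) and (b).

Let $H$ be the nonnegative half of the first coordinate axis. We draw $(V_n,E_n\cup F_n)$ as a set $\Gamma_n\subset[1,2]\times[0,2]^{d-1}$. It is a finite union of axis-parallel segments, any two of which meet at most in a common endpoint. The vertices are represented by disjoint trees $T_v$. An edge $e=vw$ is represented by an arc $\sigma_e\subset[1,2]^d$ from $T_v$ to $T_w$. The arcs are disjoint and meet the trees only at their ends. The set $\Gamma_n$ meets $H$ in a single point, which is a leaf of one of the trees. Such a drawing exists if $d\geq3$ or if the graph is planar. By enlarging the trees we can make each $\sigma_e$ a single segment. In the proof of (a) we will then lengthen the arcs of $E_n$.

For the final drawing choose $\eta_n\in(0,\frac1{10})$ such that all its segments are longer than $10\eta_n$, and such that disjoint segments are at least $10\eta_n$ apart. Here and in the classification of pairs below, $H$ counts as a segment. We write $C_n$ for constants which depend only on the first $n$ drawings. Put
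\[
\Gamma=H\cup\bigcup_nL_n\Gamma_n,
\]
where $L_n$ is chosen inductively, large in terms of $L_{n-1}$ and the first $n$ drawings. Let $z_e$ be the midpoint of $L_n\sigma_e$, and let $N$ consist of the origin and all the points $z_e$. For a parameter $0\leq\gamma<1$ put
\[
t(z)=1+\dist(z,N),\qquad w(z)=10^{-3}t(z)^\gamma.
\]

The function $w$ is $10^{-3}$-Lipschitz, and on $L_n\Gamma_n$ it is much smaller than $\eta_nL_n$. So we can choose points $z_i\in\Gamma$, including all endpoints of segments, such that the distance between consecutive points is within one percent of $w_i=w(z_i)$. The balls $B_i=B(z_i,0.6w_i)$ are called \textit{beads}, and consecutive beads are \textit{linked}. For each $f\in F_n$ we make a \textit{gap} by deleting the beads with $|z_i-z_f|<R_f$, where $1\leq R_f\leq\eta_nL_n$ is specified later. Let $\Omega$ be the union of the remaining beads. It is connected, because the graphs $G_n$ are.

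The union of two linked beads is star-shaped with respect to a ball of comparable radius. After rescaling it is therefore a bi-Lipschitz image of a ball, with uniform constants. Comparability holds on it with a uniform constant, by Example \ref{ex:uniform} and the independence of $\theta$. For distinct beads which are not linked we have $\dist(B_i,B_j)\approx|z_i-z_j|\gtrsim w_i+w_j$, since $1.2<\sqrt2$. Arguing as in Lemma \ref{lem:disc}(c), we see that \cond Cp follows from
\begin{equation}\label{eq:beads}
\sum_{i\neq j}\mu_{ij}|u_i-u_j|^p\lesssim\mE:=\sum_{i,j\text{ linked}}w_i^{d-\alpha}|u_i-u_j|^p,\qquad\text{where }\mu_{ij}=\frac{w_i^dw_j^d}{|z_i-z_j|^\beta}.
\end{equation}
For $J\subset\Gamma$ we write $\mE(J)$ for the part of $\mE$ which comes from links in $J$.

A pair is \textit{far} if, for some $n$ and up to order, $z_i\in L_n\Gamma_n$, $z_j\in H\cup\bigcup_{k\leq n}L_k\Gamma_k$ and $|z_i-z_j|\geq\eta_nL_n$. For any other pair the two points lie on one segment, or on two segments which meet. So they are joined by an arc of $\Gamma$ with at most one right-angle turn. We call such a pair \textit{short} if this arc crosses no gap and $w$ varies on it by a factor of at most $3$.

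If the arc $J$ of a short pair has $k$ links, then $\mu_{ij}|u_i-u_j|^p\lesssim k^{p-1-\beta}\mE(J)$. Each link lies in $O(k)$ such arcs. Since $\sum_kk^{p-\beta}<\infty$, the short pairs contribute at most a multiple of $\mE$ to \eqref{eq:beads}.

\begin{proof}[Proof of Theorem \ref{th:sharp}\textup{(a)}]
Take the graphs from Lemma \ref{lem:graphs}(i) and $\gamma=0$. Let $\tau_n$ be the total length of the trees and of the segments $\sigma_f$, $f\in F_n$. Choose $M_n\geq1$ with $(|E_n|+|F_n|)\tau_n^{p-1}\leq M_n^{p-1}$. Replace each $\sigma_e$, $e\in E_n$, by a nearby zigzag of length between $M_n$ and $2M_n$. Define $R_f$ by
\[
R_f^{2-\beta}=b_f(M_nL_n)^{1-p}.
\]
Since $\beta-2>p-1$, we have $1\leq R_f\leq\eta_nL_n$ for large $L_n$.

The beads of a far pair are joined by a path with at most $C_n|z_i-z_j|$ links. So the far pairs with a given $n$ contribute at most $C_nL_n^{p+1-\beta}\mE\leq2^{-n}\mE$.

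A pair which is neither far nor short lies on a segment $L_n\sigma_f$, on opposite sides of its gap. Let $i_f$ and $j_f$ be the two beads next to the gap. Then
\[
|u_i-u_j|^p\lesssim|u_{i_f}-u_{j_f}|^p+|z_i-z_j|^{p-1}\mE(L_n\sigma_f).
\]
As $\beta>p+1$, these pairs contribute at most a multiple of $R_f^{2-\beta}|u_{i_f}-u_{j_f}|^p+\mE(L_n\sigma_f)$.

Let $U(v)$ be the value of $u$ at a fixed bead of $L_nT_v$, and let $\mE_n=\mE(L_n\Gamma_n)$. By H\"older's inequality,
\begin{align*}
|u_{i_f}-u_{j_f}|^p&\lesssim|\Delta U(f)|^p+(\tau_nL_n)^{p-1}\mE_n,&&f\in F_n,\\
|\Delta U(e)|^p&\lesssim(M_nL_n)^{p-1}\mE(L_n\sigma_e)+(\tau_nL_n)^{p-1}\mE_n,&&e\in E_n.
\end{align*}
By \eqref{eq:scalar} and the choice of $M_n$, we get $\sum_{f\in F_n}R_f^{2-\beta}|u_{i_f}-u_{j_f}|^p\lesssim\mE_n$. Summation over $n$ proves \eqref{eq:beads}, and so \cond Cp holds.

Now fix $n$. Let $\rho(P)=\ell(P)$ if $P$ meets a bead centered on one of the arcs $L_n\sigma_e$, $e\in E_n$, and let $\rho(P)=0$ otherwise. Then $\|\rho\|_p^p\lesssim M_nL_n|E_n|$. For $f\in F_n$ consider the two groups of beads whose centers are at distance between $R_f$ and $2R_f$ from $z_f$. A curve in $\Omega$ from one group to the other runs through at least $|f|$ zigzags. So $d_\rho(Q,S)\gtrsim M_nL_n|f|$ if $Q$ meets one group and $S$ meets the other. The sum of $m(Q,S)$ over these pairs is at least a multiple of $R_f^{2-\beta}$. Thus \cond Mp would give $\sum_{F_n}b_f|f|^p\lesssim|E_n|$, contrary to \eqref{eq:metric}.
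\end{proof}

For (b) we let the width grow away from the points $z_e$. The resistance of an edge is then concentrated in a neck of bounded length.

\begin{proof}[Proof of Theorem \ref{th:sharp}\textup{(b)}]
Take the graphs from Lemma \ref{lem:graphs}(ii), and keep every $\sigma_e$ a single segment. Choose $\gamma$ with
\[
\frac{p-1}{d-1+p-\alpha}<\gamma<\frac{\beta-2}{2(d-1)}.
\]
The interval is nonempty because $(d-\alpha)(\beta-p-1)>0$, and $\gamma<1$ because $\alpha<d$. Put $\nu=1+\gamma(d-1)$ and $\kappa=\gamma(d-1+p-\alpha)/(p-1)$. Then $2\nu<\beta$ and $\kappa>1$. Define $R_f$ by $R_f^{2\nu-\beta}=b_f$.

If $J$ is an arc made of links, and $z_i,z_j\in J$, then
\begin{equation}\label{eq:resist}
\sum_{z_k\in J}w_k^d\approx\int_Jt^{\nu-1},\qquad|u_i-u_j|^p\lesssim\Big(\int_Jt^{-\kappa}\Big)^{p-1}\mE(J).
\end{equation}
The integrals are with respect to arc length, and the second estimate is H\"older's inequality. We have $t(z)\leq1+|z|$ everywhere, and $t(z)\approx1+|z|$ on $H$.

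The far pairs with a given $n$ have total weight $\sum\mu_{ij}\leq C_nL_n^{2\nu-\beta}$. For each of them $|u_i-u_j|^p\leq C_n\mE$, by \eqref{eq:resist} and $\kappa>1$. So they contribute at most $2^{-n}\mE$.

If a pair is not far and $|z_i-z_j|\leq t(z_i)/2$, then it is short. So the remaining pairs satisfy $|z_i-z_j|>\frac12\max(t(z_i),t(z_j))$. For such a pair either both points lie on $H$, or both lie on one of the segments
\[
J_e=L_n\sigma_e\cap B(z_e,2\eta_nL_n),\qquad e\in E_n\cup F_n,
\]
on which $t(z)=1+|z-z_e|$. By \eqref{eq:resist}, the total weight of these pairs on $H$, or on one $J_e$, is at most a multiple of $\int_1^\infty t^{2\nu-\beta-1}dt<\infty$. On $J_f$ with $f\in F_n$ the integral starts at $R_f$, so the weight is at most a multiple of $b_f$.

By \eqref{eq:resist}, the contributions of $H$ and of $J_e$, $e\in E_n$, are at most multiples of $\mE(H)$ and $\mE(J_e)$. To treat the gaps, define $U$ as in the previous proof. The integral of $t^{-\kappa}$ over $L_n\Gamma_n\setminus\bigcup_eJ_e$ is at most $C_nL_n^{1-\kappa}$. With $\xi_n=C_nL_n^{(1-\kappa)(p-1)}$ we obtain
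\begin{align*}
|u_i-u_j|^p&\lesssim|\Delta U(f)|^p+\mE(J_f)+\xi_n\mE,&&z_i,z_j\in J_f,\ f\in F_n,\\
|\Delta U(e)|^p&\lesssim\mE(J_e)+\xi_n\mE,&&e\in E_n.
\end{align*}
By \eqref{eq:scalar}, for large $L_n$ the segments $J_f$, $f\in F_n$, contribute at most a multiple of $\mE(L_n\Gamma_n)+2^{-n}\mE$. This proves \eqref{eq:beads} and \cond Cp.

Finally, fix $n$. Let $\rho(P)=\ell(P)$ if $P$ meets one of the balls $B(z_e,1)$, $e\in E_n$, and let $\rho(P)=0$ otherwise. Since $r>\alpha$, we have $\|\rho\|_r^r\lesssim|E_n|$. For $f\in F_n$ take the two groups of beads as in the previous proof. A curve from one to the other crosses at least $|f|$ of these balls, so $d_\rho(Q,S)\gtrsim|f|$ for the corresponding cubes. The sum of $m(Q,S)$ over these pairs is at least a multiple of $R_f^{2\nu-\beta}=b_f$. By \eqref{eq:metric}, \cond Mr fails for every $r$.
\end{proof}

\section{Application: processes with restricted jumps}

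In \cite[Section 7]{Ru} comparability is combined with an extension theorem to construct a process on $\overline\Omega$ whose Dirichlet form is the truncated seminorm. In the plane and for $\alpha\leq1$, no separate hypothesis is needed for the extension.

\begin{corollary}
Let $d=2$ and $0<\alpha\leq1$. The quadratic forms $\mT_2$ and $\mF_2$ are comparable if and only if $\Omega$ satisfies \cond G2. In that case $\mT_2$, with domain $W^{\alpha/2,2}(\Omega)$, is a regular Dirichlet form on $L^2(\overline\Omega,\mathbf 1_\Omega\,dx)$, and so it is associated with a Hunt process on $\overline\Omega$.
\end{corollary}

\begin{proof}
Since $2\geq1+\alpha$, Theorems \ref{th:main} and \ref{th:density} apply. Under \eqref{eq:density} the form $\mF_2$ with domain $W^{\alpha/2,2}(\Omega)$ is regular on $\overline\Omega$, see \cite[Remark 2.1]{BBC}. The form $\mT_2$ is Markovian, and closedness and regularity pass to it by comparability. The process exists by \cite[Theorem 7.2.1]{FOT}.
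\end{proof}

\end{document}
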